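# Polynomials with roots in $\mathbb Q_p$ for all $p$ and symplectic Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a product of two nonlinear irreducible polynomials has a root in $\mathbb Q_p$ for every $p$, its Galois group is covered by the conjugates of two proper subgroups. Brandl and Sonn asked whether every group with such a covering, the conjugates meeting trivially, arises in this way. The only simple groups of Lie type and large rank with such a covering are the groups $\mathrm{Sp}_{2n}(q)$ with $q$ even. We prove that these arise, over every number field, whenever $n\ge 6q^2$. A similar result holds for every almost simple group with this socle. The fields are specializations of a single regular extension of $\mathbb Q(t)$, and the local conditions hold throughout an arithmetic progression of values of $t$.

## 1. Introduction

Let $f=g_1g_2$, where $g_1,g_2\in\mathbb Z[x]$ are monic, irreducible and nonlinear, and let $G$ be the Galois group of $f$. Then $f$ has a root in $\mathbb Q_p$ exactly when a decomposition group at $p$ fixes one of its roots. If this holds for all $p$, Chebotarev's theorem shows that $G$ is *2-coverable*: it is the union of the conjugates of two proper subgroups, and these conjugates have trivial intersection [3], [4]. Brandl [4] raised the inverse problem for roots modulo $p$, and Sonn [16] raised it in the stronger $p$-adic form. Is every 2-coverable group the Galois group of such a polynomial? Realizing $G$ is not enough, because the decomposition groups at the ramified primes must also fit into the covering.

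Sonn answered the question affirmatively for solvable groups and for Frobenius groups. Rabayev and Sonn [15] treated the finitely many 2-coverable symmetric and alternating groups. König [13] treated the families $\mathrm{PGL}_2(\ell)$, $\mathrm{AGL}_2(\ell)$ and $\mathrm{AGSp}_4(\ell)$ for $\ell$ prime, and several small groups. See also [12].

Bubboloni, Spiga and Weigel [5] have classified the 2-coverable simple groups. Their list consists of finitely many individual groups, a few families of bounded rank, and one family of unbounded rank. The latter is $\mathrm{Sp}_{2n}(q)$ with $q$ even, which Dye [8] showed to be covered by the conjugates of $\mathrm O^+_{2n}(q)$ and $\mathrm O^-_{2n}(q)$.

We prove that the answer is affirmative for $\mathrm{Sp}_{2n}(q)$ for every even $q$ and every $n\ge 6q^2$. It is therefore affirmative for every 2-coverable simple group of Lie type over $\mathbb F_q$ of rank at least $6q^2$. The proof works over any number field and, with a larger bound, for every group between $\mathrm{Sp}_{2n}(q)$ and its automorphism group.

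We do not settle the question for all groups, nor for the remaining simple groups. The full question contains the inverse Galois problem. Indeed, any finite group $G$ is a quotient of a 2-coverable group $M\rtimes(G\times C_\ell)$, where $\ell\nmid|G|$ is prime and $C_\ell$ acts by nontrivial scalars on a faithful finite $G$-module $M$.

The idea is that inertia of odd order never obstructs a root for Dye's covering. We construct a cover of the line with three properties:

- its inertia groups have odd order at all finite points;
- its decomposition group at $t=0$ lies in an orthogonal group;
- its monodromy group is nevertheless the full symplectic group.

The construction is a form of Katz's middle convolution [11], whose use in inverse Galois theory is developed in [6] and [7]. Certain symplectic groups in characteristic two were realized over $\mathbb Q$, without local conditions, by Strambach and Völklein [17] using symmetric configurations of branch points. The dihedral sheaf below is in the same spirit. Specializations chosen to control the inertia groups were applied to the present problem in [13].

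## 2. Quadratic forms and local roots

We first translate the problem into one about quadratic forms. Let $k$ be a number field, $q=2^\nu$ and $F=\mathbb F_q$. Let $V$ be an $F$-space of dimension $2n\ge6$ with a nondegenerate alternating form $\langle\ ,\ \rangle$. Write $\Sigma\mathrm{Sp}(V)$ for the group of bijections $g$ of $V$ that are semilinear for some $\sigma\in\mathrm{Gal}(F/\mathbb F_2)$ and satisfy $\langle gu,gv\rangle=\sigma\langle u,v\rangle$. This is the automorphism group of the simple group $\mathrm{Sp}(V)$.

Let $\Theta$ be the set of quadratic forms on $V$ with polar form $\langle\ ,\ \rangle$. The group $\Sigma\mathrm{Sp}(V)$ acts on $\Theta$. The rule $(Q+u)(v)=Q(v)+\langle u,v\rangle^2$ makes $\Theta$ an equivariant principal homogeneous space under $V$. In particular, a subgroup with no nonzero fixed vector fixes at most one form. Any subgroup $G\supseteq \mathrm{Sp}(V)$ has two orbits on $\Theta$, of lengths $q^n(q^n\pm1)/2$, and is faithful on each.

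The next lemma is essentially known. For cyclic subgroups of $\mathrm{Sp}(V)$ it is Dye's theorem; compare also [1] and [14].

**Lemma 2.1.** *A subgroup $D$ of $\Sigma\mathrm{Sp}(V)$ with cyclic Sylow 2-subgroups fixes a point of $\Theta$.*

*Proof.* The obstruction is a class in $H^1(D,V)$, and restriction to a Sylow 2-subgroup is injective. So we may assume that $D=\langle g\rangle$. Taking traces to $\mathbb F_2$ identifies $\Theta$ equivariantly with the set of $\mathbb F_2$-quadratic forms having polar form $\mathrm{Tr}\langle\ ,\ \rangle$. For such a form $Q$, the function $Q\circ g+Q$ is $\mathbb F_2$-linear and vanishes on $\ker(g-1)$. It therefore equals $\ell\circ(g-1)$ for some linear form $\ell$, and $Q+\ell$ is invariant. ∎

Suppose that $K/k$ is Galois with group $G$, where $\mathrm{Sp}(V)\subseteq G\subseteq\Sigma\mathrm{Sp}(V)$. The two orbits on $\Theta$ give monic irreducible polynomials $g_+,g_-\in O_k[x]$, each with splitting field $K$. As in [16], the product $g_+g_-$ has a root in a completion $k_{\mathfrak p}$ if and only if a decomposition group at $\mathfrak p$ fixes a point of $\Theta$.

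**Proposition 2.2.** *Let $E/k(t)$ be Galois with group $G\subseteq\Sigma\mathrm{Sp}(V)$. Let $Y\to\mathbb P^1_k$ be the cover of smooth curves corresponding to the $G$-set $\Theta$. Assume that*

1. *the inertia groups at all points other than $0$ and $\infty$ have odd order;*
2. *$Y$ has a $k$-point over $t=0$ at which the cover is unramified.*

*Then there is a positive integer $N$ with the following property. If $t_0\in NO_k$ is not a branch point, every decomposition group of the specialization $E_{t_0}/k$ fixes a point of $\Theta$.*

*Proof.* There is a finite set $S$ of primes of $k$ such that the following two statements hold for $\mathfrak p\notin S$.

First, the inertia group of $E_{t_0}/k$ at $\mathfrak p$ is either trivial or conjugate to a subgroup of the inertia group at a branch point that is congruent to $t_0$ modulo a prime above $\mathfrak p$. This is Beckmann's theorem [2, Prop. 4.2], applied over the constant field of $E$.

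Second, the fibre $Y_{t_0}$ has a $k_{\mathfrak p}$-point whenever $t_0\equiv0\pmod{\mathfrak p}$. This follows from (2) and Hensel's lemma.

For $\mathfrak p\in S$, the implicit function theorem gives a $k_{\mathfrak p}$-point on $Y_{t_0}$ for all $t_0$ sufficiently close to $0$. Choose $N$ so that this applies to every $t_0\in NO_k$ and every $\mathfrak p\in S$.

It remains to consider the infinite places and the primes $\mathfrak p\notin S$ at which $t_0$ is a unit. At an infinite place the decomposition group is cyclic. At the remaining primes $t_0$ meets neither $0$ nor $\infty$, so the inertia group has odd order by (1). The decomposition group is cyclic modulo inertia, so Lemma 2.1 applies in both cases. ∎

## 3. Realization of the symplectic groups

**Theorem 3.1.** *Let $k$ be a number field and $q$ a power of 2. Let $\mathrm{Sp}_{2n}(q)\subseteq G\subseteq\mathrm{Aut}(\mathrm{Sp}_{2n}(q))$, and put $e=[G:\mathrm{Sp}_{2n}(q)]$. Assume that $n\ge6q^2$ if $e=1$, and that $n\ge20e^2q^2$ otherwise. Then $G$ is the Galois group over $k$ of a product of two monic irreducible polynomials in $O_k[x]$, of degrees $q^n(q^n\pm1)/2$, which has a root in every completion of $k$. Infinitely many splitting fields occur.*

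We construct an extension satisfying Proposition 2.2. Fix an embedding $\bar k\subset\mathbb C$.

**A dihedral sheaf.** Let $L=\mathbb F_{q^2}$ and $s(w)=\bar w=w^q$. Let $\mu\subset L^*$ be the subgroup of order $q+1$. Regard $L$ as a plane over $F$ with alternating form $(v,w)=v\bar w+\bar vw$. The group $\mu\rtimes\mathrm{Gal}(L/\mathbb F_2)$ acts semilinearly on $L$, compatibly with this form.

Since 2 has order $2\nu$ modulo $q+1$, a generator $\lambda$ of $\mu$ generates $L$ over $\mathbb F_2$. Hence $\lambda$ acts irreducibly on $L$, and its trace $\lambda+\lambda^{-1}$ generates $F$.

Choose a homomorphism $\psi:G_k\to\mathrm{Gal}(L/\mathbb F_2)$ whose image in $\mathrm{Gal}(F/\mathbb F_2)$ has order $e$. We take $\psi$ trivial if $e=1$ and of order $2e$ otherwise. Let $k'$ be generated by the field cut out by $\psi$ and the $(q+1)$-th roots of unity, and put $r=[k':k]$. Then $r\le q$ if $e=1$, and $r\le 2eq$ in general. The hypothesis on $n$ therefore gives
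$$n>2r(2r+1).\tag{1}$$

Let $z=x^2$. Let $\kappa:G_{k(z)}\to\langle s\rangle$ be the character of $k(x)/k(z)$, and let $G_{k(z)}$ act on $\mu$ through $\psi\kappa$. Over $k'(x)$ we may identify $\mu$ with the module of $(q+1)$-th roots of unity.

Choose $\theta\in k'^*$ with $k(\theta^2)=k'$, and corestrict the Kummer class of $x-\theta$ to $H^1(k(z),\mu)$. A cocycle for the resulting class, together with $\psi\kappa$, defines a homomorphism
$$G_{k(z)}\longrightarrow\mu\rtimes\mathrm{Gal}(L/\mathbb F_2).$$
Its restriction to $k'(x)$ is the Kummer character of
$$\prod_{\sigma\in\mathrm{Gal}(k'/k)}\left(\frac{x-\sigma\theta}{x+\sigma\theta}\right)^{a_\sigma},$$
where the $a_\sigma$ are prime to $q+1$.

Let $z_1,\dots,z_r$ be the conjugates of $\theta^2$. We obtain a locally constant sheaf $\mathcal F$ on $\mathbb P^1_k-\{0,\infty,z_1,\dots,z_r\}$ with stalk $L$. Its local monodromy at each $z_j$ is a generator of $\mu$. At $0$ and $\infty$ it is an involution in $\mu s$, hence a conjugate of $s$. Geometrically, $\mathcal F$ is a local system of symplectic planes over $F$. The arithmetic fundamental group acts semilinearly through $\psi$.

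**The family.** Write $n=2rh+i$ with $1\le i\le 2r$. By (1) we have $h>i$. Put $a=2i+1$, $b=h-i$ and $d=a+2b$. Then $a\ge3$ and $d$ are odd, $b\geq1$, and
$$2n=2r(d-1)+a-1.\tag{2}$$

Consider the polynomials
$$\varphi(y)=t\,A(y)B(y)^2,$$
where $A$ and $B$ are monic of degrees $a$ and $b$. Let $\mathcal M$ be the $k$-variety of pairs $(A,B)$ with $A$ separable. Let $X\subset\mathbb G_m\times\mathcal M$ be the open set on which every $\varphi-z_j$ is separable. For a point of $X$, let $U$ be the affine $y$-line with the roots of $A\prod_j(\varphi-z_j)$ removed.

Since $s^2=1$, the sheaf $\varphi^*\mathcal F$ extends across $B=0$. It gives a locally constant sheaf $\mathcal G$ on the total space of the curves $U$. The removed points form a finite étale cover of $X$. Hence the parabolic cohomology groups
$$H=H^1(\mathbb P^1,j_*\mathcal G),\qquad j:U\hookrightarrow\mathbb P^1,$$
form a locally constant sheaf on the $k$-variety $X$ (see [7]). Cup product gives $H$ a nondegenerate symmetric form with values in $F$. Tate twists are trivial because the coefficients have characteristic 2.

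The Euler characteristic formula gives
$$\dim H=2rd+(a+1)-4,\qquad \dim H^1(\mathbb P^1,j_*\mathcal F)=2r-2.$$
As $d$ is odd, $\varphi^*$ embeds the second space isometrically in the first. Its image $H_0$ is stable under $\pi_1(X)$ and is fixed pointwise by $\pi_1(X_{\mathbb C})$. Put
$$V=H_0^\perp.$$
By (2), $V$ is nondegenerate of dimension $2n$. Let $\Gamma$ be the image of $\pi_1(X_{\mathbb C})$ in $\mathrm{GL}(V)$. Note that $(g-1)H\subseteq V$ for $g\in\Gamma$.

We compute $\Gamma$ topologically. By Poincaré duality, $H$ is $H_1(U,\mathcal G)$ modulo the radical of the intersection form. Equivalently, it is the image of $H_1(U,\mathcal G)$ in locally finite homology.

Fix a closed disc $\Delta$ about $0$ in the $z$-plane that contains no $z_j$. Call $t$ *small* if all finite critical values of $\varphi$ lie in the interior of $\Delta$. In that case $\Omega=\varphi^{-1}(\Delta)$ is a closed disc, and $\mathbb C-\Omega\to\mathbb C-\Delta$ is a cyclic cover of degree $d$. Let $W_0$ and $W_1$ be the subspaces of $H$ represented by compact cycles in $U\cap\Omega$ and $U-\Omega$ respectively. Let $\gamma\in\Gamma$ be the monodromy as $t$ turns once about $0$.

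**Lemma 3.2.** *Let $t$ be small.*

1. *We have $H=W_0\perp W_1$. The space $W_0$ is the space of vectors in $F^a$ with coordinate sum zero, with the standard scalar product. The coordinates are indexed by the roots of $A$.*
2. *Loops in $\mathcal M$ act on $W_0$ through the full group $S_a$ of coordinate permutations, and trivially on $W_1$. The element $\gamma$ acts trivially on $W_0$, and acts on $W_1$ as a generator of the deck group of $\mathbb C-\Omega$.*
3. *We have $V^\gamma=W_0$. The form on $V$ is alternating, and $\langle\gamma\rangle\times S_a$ fixes exactly one point of $\Theta$.*

*Proof.* The groups $H_0(\partial\Omega,\mathcal G)$ and $H_0(U\cap\Omega,\mathcal G)$ both equal $L/(s-1)L$, and the natural map between them is an isomorphism. By Mayer–Vietoris, $H=W_0+W_1$. The two summands are orthogonal, so the sum is direct and each is nondegenerate.

Choose $w\in L$ with $w+\bar w=1$. Then $w,sw$ is a basis of $L$, and $(w,sw)=1$. Thus $H_1(U\cap\Omega,\mathcal G)$ is the homology with coefficients in $F$ of the double cover $x^2=\varphi(y)$ of $U\cap\Omega$, with the pairing $\xi\cdot s\eta$. Modulo the radical, this is $H_1(C,F)$ with its usual pairing, where $C$ is the complete hyperelliptic curve $x^2=tA(y)$.

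The group $H_1(C,\mathbb F_2)$ is canonically the group of even subsets of the roots of $A$. This proves (1) and the assertions about $W_0$ in (2).

A choice of $t^{1/d}$ determines a branch of $\varphi^{1/d}$ outside $\Omega$. This branch identifies $(U-\Omega,\mathcal G)$ with a fixed cyclic cover carrying the pullback of $\mathcal F$. The assertions about $W_1$ follow. In particular, $\gamma^d=1$.

Since $d$ is odd, a class $v\in W_1^\gamma$ equals $\sum_{i=0}^{d-1}\gamma^iv$. It is therefore the full preimage of a cycle in the $z$-plane, and so lies in $H_0$. Also $W_0=[H,S_a]\subseteq V$. Hence
$$V^\gamma=W_0,\qquad V=W_0\perp(\gamma-1)V.$$
The function $v\mapsto\langle v,v\rangle$ is additive and $\gamma$-invariant, and it vanishes on $W_0$. It therefore vanishes on $V$.

The group $\langle\gamma\rangle\times S_a$ preserves the form $\sum_{i<j}v_iv_j$ on $W_0$. It acts on $(\gamma-1)V$ through a group of odd order, so it preserves a form there as well. Finally, $W_0^{S_a}=0$ because $a$ is odd, so the invariant form is unique. ∎

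Write $\delta_i\in W_0$ for the sum of the $i$-th and $(i+1)$-th unit vectors. The transposition $(i,i+1)$ acts on $V$ as the transvection $T_{\delta_i}$, where $T_\delta(v)=v+\langle v,\delta\rangle\delta$.

We next describe the monodromy obtained when a critical value turns about some $z_j$. Let $c$ be a simple critical point of $\varphi$ with $\varphi(c)\ne0$. Let $p$ be a simple path from $\varphi(c)$ to $z_j$ avoiding $0$ and the other $z_i$. Suppose that its two lifts starting at $c$ meet no other critical point. Their union $\alpha$ joins two roots of $\varphi-z_j$, and we call it a *vanishing arc*. A flat section of $\mathcal G$ along $\alpha$, which we identify with an element $w\in L$, gives a locally finite cycle $[\alpha,w]$.

**Lemma 3.3.** *The classes $[\alpha,w]$ form a nondegenerate plane $\Pi\subseteq V$. The group $\Gamma$ contains an element that is the identity on $\Pi^\perp$ and sends $[\alpha,w]$ to $[\alpha,\lambda w]$, where $\lambda$ generates $\mu$.*

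We call this element the *twist* on $\Pi$.

*Proof.* Take a thin disc $R$ around $p$ such that the component $\tilde R$ of $\varphi^{-1}(R)$ containing $\alpha$ is a double cover of $R$ branched only at $c$. The monodromy of $\mathcal G$ about each of the two punctures in $\tilde R$ is a generator of $\mu$. About $\partial\tilde R$ it is the square of that generator. None of these has a nonzero fixed vector.

Consequently the ordinary and locally finite first homology groups of the punctured disc $\tilde R$ coincide, and they form the nondegenerate plane $\{[\alpha,w]\}$. By Mayer–Vietoris, its orthogonal complement in $H$ is represented by cycles outside $\tilde R$.

Now replace $\tilde R$ by the double cover of $R$ branched at a variable interior point $\zeta$. The multiplicities over $0$ and $\infty$ do not change. By Riemann's existence theorem we obtain a continuous family of polynomials $tAB^2$, which lies in $X$ for $\zeta\ne z_j$.

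Let $\zeta$ travel along $p$, turn once about $z_j$, and return. Cycles outside $\tilde R$ are unchanged. The path from $\zeta$ to $z_j$ makes a full turn, so $w$ is multiplied by a generator of the local monodromy group at $z_j$. The orientation of $\alpha$ is reversed, which has no effect in characteristic 2. This gives the required element $g$, and $\Pi=(g-1)H\subseteq V$. ∎

The next lemma is where the factor $B^2$ is used.

**Lemma 3.4.** *There is a base point with $t$ small at which, for each $j=1,\dots,r$, there are planes $\Pi_j,\Pi_j'$ with twists $g_j,g_j'\in\Gamma$ having the following properties.*

1. *The plane $\Pi_j$ is orthogonal to $W_0$.*
2. *For some nonzero linear form $\ell_j$ on $\Pi_j$, the map $J_j(u)=u+\ell_j(u)\delta_1$ is an isometry of $\Pi_j$ onto $\Pi_j'$. It carries the action of $\langle g_j\rangle$ to that of $\langle g_j'\rangle$.*
3. *The space $W_0$ and the planes $\gamma^i\Pi_j$ span $V$.*

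*Proof.* Choose simple paths $p_j$ from $0$ to $z_j$ that are disjoint except at $0$, each meeting $\Delta$ in a radius. For small $t$, call the $d$ lifts of $p_j-\Delta$ the *spikes* over $p_j$.

Take $A$ with real roots $y_1<\dots<y_a$. Take $B=(y-\beta)(y-\beta_1)^{b-1}$ with $\beta_1>y_a$. We compare two configurations:

- (I) $\beta<y_1$, and $c$ is the critical point between $\beta$ and $y_1$;
- (II) $\beta=\beta_1$, and $c$ is the critical point between $y_2$ and $y_3$.

In both cases $c$ is simple, and $AB^2$ has exactly two roots to the left of $c$, counted with multiplicity.

On the upper half plane, define $\arg AB^2$ as the sum of the arguments of the linear factors. Along each horizontal line it decreases strictly from $d\pi$ to $0$. The level set $\arg AB^2=(d-2)\pi$ is therefore a single curve, which leaves $c$ vertically and goes to infinity. It contains no other critical point, since all critical points are real. Along it, $AB^2$ decreases through negative real values to $-\infty$. This curve and its complex conjugate together separate the roots to the left of $c$ from those to the right.

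Take $t$ small, with $-t$ pointing in the initial direction of $p_j$. Lifting through $c$ the part of $p_j$ beyond $\varphi(c)$ gives a vanishing arc, which follows these two curves inside $\Omega$. Denote it by $\alpha_j$ in case (I) and by $\alpha_j'$ in case (II). In both cases its two spikes leave $\Omega$ at the arguments $\pm(d-2)\pi$. They therefore differ by the deck transformation $\gamma^{\pm2}$.

Slide $\beta$ from its position in (I) to its position in (II), with $|t|$ chosen so that $t$ stays small. This is a path in $X$, because the roots of $B$ are not punctures. Transport $\alpha_j$ along it.

The arcs $\alpha_j$ and $\alpha_j'$ now have the same two spikes. Inside $\Omega$, the arc $\alpha_j$ has no puncture on its left, while $\alpha_j'$ has exactly $y_1$ and $y_2$ on its left. Thus $\alpha_j$ can be pushed off the interior of $\Omega$, which gives (1).

The two arcs differ by a simple loop about $y_1$ and $y_2$, and the monodromy along this loop is $s^2=1$. Each of the two lifts of the loop to $C$ has class $\delta_1$. For sections agreeing on the spikes we therefore have
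$$[\alpha_j',w]=[\alpha_j,w]+\ell_j(w)\,\delta_1,\qquad \ell_j\neq0.$$
Both twists act on $w$ through generators of the local monodromy group at $z_j$. Together with (1), this gives (2). Rotating $t$ brings the constructions for the different $j$ to a common base point, and preserves the spikes and the vectors $\delta_i$.

For (3), let $v\in V$ be orthogonal to $W_0$ and to all $\gamma^i\Pi_j$. Then $v$ is represented by a compact cycle $\xi$ in $U-\Omega$. The section on a vanishing arc is pulled back from $p_j$, so its restrictions to the two spikes correspond under $\gamma^{\pm2}$. The orthogonality therefore says that $\xi+\gamma^2\xi$ has intersection number zero with every spike, for every flat section on that spike.

By the exact sequence of a pair, $\xi+\gamma^2\xi$ is homologous to a cycle in the complement of $\Omega$ and the spikes. This complement is a punctured disc about $\infty$, and its cycles vanish in $H$. So $\gamma^2v=v$. As $d$ is odd, $v\in V^\gamma=W_0$, and hence $v=0$. ∎

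**Lemma 3.5.** $\Gamma=\mathrm{Sp}(V)$.

*Proof.* Let $\Gamma_1\subseteq\Gamma$ be generated by $S_a$ and by the conjugates of the $g_j$ and $g_j'$ under powers of $\gamma$. Let $\Sigma$ be the $\Gamma_1$-orbit of $\delta_1$, and let $T\trianglelefteq\Gamma_1$ be generated by the $T_\delta$ with $\delta\in\Sigma$.

*The set $\Sigma$ spans $V$.* Its span $W$ is $\Gamma_1$-stable and contains $W_0$. We have $\langle\delta_1,\delta_2\rangle=1$, and $\gamma$ fixes both vectors. By Lemma 3.4, $\delta_2$ is therefore not orthogonal to $P=\gamma^i\Pi_j'$. If $g$ is the twist on $P$, then $(g-1)\delta_2$ is a nonzero vector of $P\cap W$. Since $g$ is irreducible on $P$, we get $P\subseteq W$. Then $\gamma^i\Pi_j\subseteq P+F\delta_1\subseteq W$, and $W=V$ by Lemma 3.4(3).

*The group $T$ is absolutely irreducible.* Join two vectors of $\Sigma$ when they are not orthogonal. The spans of the components of this graph form an orthogonal direct decomposition of $V$ into spaces of dimension at least 2. The group $\Gamma_1$ permutes these spaces transitively.

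A transvection cannot move such a summand. A twist $g$ that moved one would have an orbit of length at least 3, since its order is odd. Then $g-1$ would have rank at least 4, which is false. So the graph is connected.

A nonzero $T$-stable subspace of $V\otimes\bar F$ is not orthogonal to some $\delta\in\Sigma$, and so contains $\delta$. By connectedness it contains all of $\Sigma$.

*The traces of $T$ generate $F$.* We have $\mathrm{tr}(T_uT_v)=\langle u,v\rangle^2$, so the trace field contains $\langle u,v\rangle$ for all $u,v\in\Sigma$. Let $g=g_1'$, and let $u\neq0$ be the projection of $\delta_2$ to $\Pi_1'$. Then
$$\langle\delta_2,g\delta_2\rangle=\langle u,gu\rangle\ne0,\qquad \langle\delta_2,g^2\delta_2\rangle=(\lambda+\lambda^{-1})\langle u,gu\rangle .$$
The claim follows, since $\lambda+\lambda^{-1}$ generates $F$.

*The group $T$ fixes no point of $\Theta$.* A fixed form $Q$ would be unique, and hence fixed by $\Gamma_1$. Invariance under $T_{\delta_1}$ forces $Q(\delta_1)=1$. By Lemma 3.4(2), the forms $Q$ and $Q\circ J_1$ on $\Pi_1$ are $g_1$-invariant and have the same polar form. They are equal, because $g_1$ has no nonzero fixed vector in $\Pi_1$. But
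$$Q(J_1u)=Q(u)+\ell_1(u)^2$$
with $\ell_1\neq0$, a contradiction.

We now apply the classification of irreducible groups generated by transvections, due to Kantor [10] building on work of Wagner, Piper and Pollatsek. We use it as stated in [9, Theorem 1.4]. For $q$ even and $N>6$, such a subgroup of $\mathrm{SL}_N(q)$ that is not defined over a proper subfield is one of the following:

- $\mathrm{SL}_N(q)$, $\mathrm{SU}_N(\sqrt q)$, or a monomial group $C_l^{N-1}\rtimes S_N$ with $l>1$ odd;
- $\mathrm O^\pm_N(q)$;
- $S_{N+1}$ or $S_{N+2}$ on its deleted permutation module, with $q=2$;
- $\mathrm{Sp}_N(q)$.

The groups in the first line preserve no nondegenerate bilinear form. For an orthogonal group, absolute irreducibility would make the polar form a multiple of $\langle\ ,\ \rangle$, and we have just excluded this.

Suppose that $q=2$ and $T$ is symmetric. Let $P$ be $\Pi_1$ or $\Pi_1'$, with twist $g$, and take $\delta\in\Sigma$ not orthogonal to $P$. Then $\langle\delta,g\delta\rangle=1$, so $\delta+g\delta=T_\delta(g\delta)$ lies in $\Sigma\cap P$. Applying $g$, we see that all three nonzero vectors of $P$ lie in $\Sigma$.

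Choose $u\in\Pi_1$ with $\ell_1(u)=1$. Then $u$, $J_1u$ and $\delta_1$ are distinct, pairwise orthogonal vectors of $\Sigma$ with sum zero. They would correspond to three disjoint transpositions. But a vector of weight six is nonzero in the deleted permutation module when $N>6$. This contradiction leaves only $T=\mathrm{Sp}(V)$. ∎

*Proof of Theorem 3.1.* The group $\pi_1(X)$ acts on $V$ through $\Sigma\mathrm{Sp}(V)$, with field automorphisms given by $\psi$. By Lemma 3.5 its image is $G$. Let $\mathcal Y\to X$ be the finite étale cover with fibre $\Theta$.

The set $X^+=X\cup(\{0\}\times\mathcal M)$ is open in $\mathbb A^1\times\mathcal M$. Let $\mathcal Y^+$ be the normalization of $X^+$ in $\mathcal Y$. The fundamental group of a punctured tubular neighbourhood of the smooth divisor $\{0\}\times\mathcal M$ acts through $\langle\gamma\rangle\times S_a$. Over $\mathbb C$, the components of $\mathcal Y^+$ above this divisor correspond to the orbits of that group on $\Theta$. The length of an orbit is the product of the ramification index and the degree of the component.

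By Lemma 3.2(3), exactly one component is unramified of degree one. Being unique, it is defined over $k$. Hence $\mathcal Y^+\to X^+$ is étale at some $k$-point above $(0,A,B)$, for every $(A,B)\in\mathcal M(k)$.

By Hilbert's irreducibility theorem, choose $(t_1,A,B)\in X(k)$ at which the image of $G_k$ is all of $G$. We may also require $A'B+2AB'$ to be separable. This is a nonempty open condition, as one sees by taking the roots of $AB$ real and distinct. Keeping $A$ and $B$ fixed and letting $t$ vary, we obtain a Galois extension $E/k(t)$ with group $G$. By the preceding paragraph it satisfies condition (2) of Proposition 2.2.

At a branch point $t\ne0,\infty$, disjoint pairs of roots of the polynomials $tAB^2-z_j$ come together at simple critical points of $AB^2$. The local monodromy is a product of twists on mutually orthogonal planes, so its order divides $q+1$. Thus condition (1) holds as well.

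The geometric Galois group of $E/k(t)$ is normal in $G$, lies in $\mathrm{Sp}(V)$, and contains $\gamma\ne1$. It is therefore $\mathrm{Sp}(V)$. Let $N$ be given by Proposition 2.2. By Hilbert's theorem, the specializations $E_{t_0}$ with $t_0\in N\mathbb Z$ include infinitely many distinct fields with group $G$. For each of them, $g_+g_-$ has a root in every completion of $k$. ∎

By [5, Theorem 1.3 and Table 1], every 2-coverable simple group of Lie type of rank greater than 5 is a group $\mathrm{Sp}_{2n}(q)$ with $q$ even. We therefore obtain the following.

**Corollary 3.6.** *Let $G$ be a simple group of Lie type over $\mathbb F_q$ of rank at least $6q^2$. Then $G$ is the Galois group of a product of two nonlinear irreducible polynomials in $\mathbb Z[x]$ with a root in every $\mathbb Q_p$ if and only if $G$ is the union of the conjugates of two proper subgroups.*

**Remark 3.7.** The proof uses only inequality (1), and $\mu$ may be replaced by any subgroup that generates $\mathbb F_{q^2}$ over $\mathbb F_2$. This can lower the bound considerably. Let $e=1$. If $2\nu+1$ is a prime with primitive root 2, we can take $|\mu|=2\nu+1$, and then $n>4\nu(4\nu+1)$ suffices for $q=2^\nu$. If $k$ contains the $(q+1)$-th roots of unity, then $r=1$ and $n\geq7$ suffices.

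For $e=1$ the extension $E/k(t)$ constructed above is regular, so the proof also gives a geometric statement.

**Theorem 3.8.** *Let $q$ be a power of 2 and $n\ge6q^2$. There are a regular Galois extension $E/\mathbb Q(t)$ with group $\mathrm{Sp}_{2n}(q)$ and a positive integer $N$ with the following property. For every $t_0\in N\mathbb Z$ that is not a branch point, each decomposition group of $E_{t_0}/\mathbb Q$ lies in a conjugate of $\mathrm O^+_{2n}(q)$ or of $\mathrm O^-_{2n}(q)$.*

## References

1. M. F. Atiyah, *Riemann surfaces and spin structures*, Ann. Sci. École Norm. Sup. (4) 4 (1971), 47–62.
2. S. Beckmann, *On extensions of number fields obtained by specializing branched coverings*, J. Reine Angew. Math. 419 (1991), 27–53.
3. D. Berend and Y. Bilu, *Polynomials with roots modulo every integer*, Proc. Amer. Math. Soc. 124 (1996), 1663–1671.
4. R. Brandl, *Integer polynomials with roots mod p for all primes p*, J. Algebra 240 (2001), 822–835.
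5. D. Bubboloni, P. Spiga and T. Weigel, *Normal 2-coverings of the finite simple groups and their generalizations*, arXiv:2208.08756.
6. M. Dettweiler and S. Reiter, *An algorithm of Katz and its application to the inverse Galois problem*, J. Symbolic Comput. 30 (2000), 761–798.
7. M. Dettweiler and S. Wewers, *Variation of local systems and parabolic cohomology*, Israel J. Math. 156 (2006), 157–185.
8. R. H. Dye, *Interrelations of symplectic and orthogonal groups in characteristic two*, J. Algebra 59 (1979), 202–221.
9. S. Eberhard, *Diameter of classical groups generated by transvections*, arXiv:2308.07086.
10. W. M. Kantor, *Subgroups of classical groups generated by long root elements*, Trans. Amer. Math. Soc. 248 (1979), 347–379.
11. N. M. Katz, *Rigid Local Systems*, Ann. of Math. Studies 139, Princeton University Press, 1996.
12. K.-S. Kim and J. König, *On Galois extensions with prescribed decomposition groups*, arXiv:1911.08742.
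13. J. König, *On intersective polynomials with non-solvable Galois group*, arXiv:1605.07802.
14. B. Poonen and E. Rains, *Self cup products and the theta characteristic torsor*, arXiv:1104.2105.
15. D. Rabayev and J. Sonn, *On Galois realizations of the 2-coverable symmetric and alternating groups*, Comm. Algebra 42 (2014).
16. J. Sonn, *Polynomials with roots in $\mathbb Q_p$ for all $p$*, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0612528.
17. K. Strambach and H. Völklein, *The symplectic braid group and Galois realizations*, in Geometric Galois Actions 2, London Math. Soc. Lecture Note Ser. 243, Cambridge University Press, 1997.
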